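# The Lipschitz estimate in parabolic homogenization with non-self-similar scales, by difference quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Shen proved a large-scale interior Lipschitz estimate for parabolic systems with periodic coefficients $A(x/\varepsilon,t/\varepsilon^k)$, $0<k<\infty$. We give a short proof of the full theorem from the energy inequality and difference quotients. It uses no correctors, homogenized equation, compactness or regularity theory. We also reprove the two companion theorems of their paper, the boundary Lipschitz estimate and the $L^2$ convergence rate, from a single lemma on the flux.

## 1. Introduction

Let $A(y,s)$ be a real, measurable, $\mathbb Z^{d+1}$-periodic field of linear maps on $\mathbb R^{m\times d}$, with
$$|A|\le\mu^{-1},\qquad A\xi\cdot\xi\ge\mu|\xi|^2 .$$
No symmetry or smoothness is assumed. For $\varepsilon>0$ and $0<k<\infty$, put
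$$a(x,t)=A(x/\varepsilon,t/\varepsilon^k),\qquad \mathcal P=\partial_t-\operatorname{div}(a\nabla),\qquad \delta=\varepsilon+\varepsilon^{k/2}.$$
Write $Q_r=B(x_0,r)\times(t_0-r^2,t_0)$ and
$$\|g\|_U=\|g\|_{L^2(U)},\qquad [g]_{U,p}=\Big(\frac1{|U|}\int_U|g|^p\Big)^{1/p},\qquad [g]_U=[g]_{U,2}.$$
Solutions are $\mathbb R^m$-valued weak solutions in $L^2_tH^1_x$.

**Theorem 1** ([GS20, Theorem 1.1]). *Let $\mathcal Pu=F$ in $Q_R$, where $F\in L^p(Q_R)$ and $p>d+2$. Then for $\delta\le r<R$,*
$$[\nabla u]_{Q_r}\le C\big([\nabla u]_{Q_R}+R[F]_{Q_R,p}\big),\qquad C=C(d,m,\mu,p).$$

### Previous proofs

The proof in [GS20] introduces an auxiliary family of operators and bounds their correctors and flux correctors uniformly. A smoothed two-scale expansion and Meyers' estimate give an algebraic rate of homogenization. Schauder theory and an excess-decay iteration then give a large-scale $C^{1,\alpha}$ estimate, from which Theorem 1 follows. Geng and Niu [GN] extended this scheme to locally periodic coefficients.

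For $k=2$ there is an earlier argument [GS15] by the compactness method of Avellaneda and Lin [AL]. The random case is treated in [ABM]. All these proofs compare $u$ with solutions of a homogenized equation.

For *elliptic* equations another route is known: differences of a solution over a period are again solutions. This idea of Moser and Struwe [MS] was used for large-scale Lipschitz estimates by Armstrong, Kuusi and Smart [AKS] and by Shen [Sh]. They bound differences of the solution, or of its cell averages, by De Giorgi–Nash or a discrete Sobolev inequality, and then recover the gradient. In [Sh], source terms are treated separately, through fundamental solutions and for Hölder coefficients.

### What is new

The theorems are Geng and Shen's; the contribution is their proofs. Section 2 is a complete proof of Theorem 1 by the difference method. It rests on three observations.

1. A difference quotient over a *time* period obeys the same estimate as one over a space period, whatever the ratio of the periods. This is a discrete counterpart of the bound on $\partial_tu$ for time-independent coefficients in [K, Lemma 4.1].
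2. Telescoping $\nabla u$ itself, once in each variable, then bounds it on a period cell.
3. A dyadic sum of energy estimates handles $F$. This device is borrowed from Wang's proof of the Schauder estimates [W].

The exponent $k$ plays no role. The only PDE facts used are the energy identity and solvability of the initial-Dirichlet problem in the energy space. The proof also gives two refinements, stated at the end of Section 2.

Sections 3–5 are independent of Section 2 and prove Theorems 1.2 and 1.3 of [GS20]. They do use first-order correctors, a flux potential and classical constant-coefficient estimates. They avoid two-scale expansions, Meyers' estimate and excess decay.

### Scaling

In Sections 2–4 we use only that $a$ is bounded and elliptic, with a period at most $\delta$ in each $x_j$ and a period at most $\delta^2$ in $t$. So we may take $(x_0,t_0)=(0,0)$. We may also replace $u$ by $s^{-1}u(sx,s^2t)$. This divides $r,R,\delta$ by $s$, multiplies $F$ by $s$, and preserves the values of $\nabla u$.

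## 2. Proof of Theorem 1

In Steps 1 and 2, suppose that $a$ has a period $h_0\in(0,1]$ in $t$ and a period $h_j\in(0,1]$ in $x_j$, for $1\le j\le d$. Put
$$z_0=(0,-h_0),\qquad z_j=(h_je_j,0),\qquad \partial_j^hg=\frac{g(\cdot+z_j)-g}{h_j}\quad(0\le j\le d).$$
The operators $\partial_j^h$ commute with each other, with $\nabla$ and with $\mathcal P$. Until the last line of the proof, constants depend only on $d,m,\mu$.

### Step 1. Difference quotients

**Lemma 1.** *Let $\rho\ge1$ and $\mathcal Pw=0$ in $Q_{\rho+2}$. Then for $0\le j\le d$,*
$$\|\nabla\partial_j^hw\|_{Q_\rho}\le C\|\nabla w\|_{Q_{\rho+2}}.$$

*Proof.* The function $v=\partial_j^hw$ solves $\mathcal Pv=0$ in $Q_{\rho+1}$. Unmarked norms are over this cylinder. Take a smooth cutoff $0\le\eta\le1$ that equals $1$ on $Q_\rho$, vanishes near the parabolic boundary of $Q_{\rho+1}$, and satisfies $|\nabla\eta|+|\partial_t\eta|\le C$. Testing with $\eta^4v$ gives
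$$\mu\|\eta^2\nabla v\|^2\le C\|\eta v\|^2+C\|\eta^2\nabla v\|\,\|\eta v\|.$$
This yields Caccioppoli's inequality in the form
$$\|\nabla(\eta^2v)\|\le C\|\eta v\|.\tag{1}$$
It therefore suffices to show that $\|\eta v\|\le C\|\nabla w\|_{Q_{\rho+2}}$.

For $j\ge1$ this holds because $v$ is an average of translates of $\partial_{x_j}w$.

For $j=0$, integrating the equation over one time period gives
$$v=-\operatorname{div}G,\qquad G(x,t)=\frac1{h_0}\int_{t-h_0}^t(a\nabla w)(x,s)\,ds .$$
By (1),
$$\|\eta v\|^2=\int G\cdot\nabla(\eta^2v)\le C\|G\|\,\|\eta v\|.$$
Since $\|G\|\le C\|\nabla w\|_{Q_{\rho+2}}$, the lemma follows. ∎

### Step 2. One period cell

Let $Y=\prod_{j=1}^d(-h_j/2,h_j/2)\times(-h_0,0)$ and $L=4d+2$.

**Lemma 2.** *If $\mathcal Pw=0$ in $Q_L$, then $[\nabla w]_Y\le C[\nabla w]_{Q_L}$.*

*Proof.* Let $N_j=\lceil1/h_j\rceil$, so that $1\le N_jh_j\le2$. For any function $g$, point $X$ and integer $0\le n<N_j$, telescoping gives
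$$|g(X)|\le|g(X+nz_j)|+\frac2{N_j}\sum_{i=0}^{N_j-1}|\partial_j^hg(X+iz_j)|.$$
Average in $n$ and apply Cauchy–Schwarz:
$$|g(X)|^2\le\frac5{N_j}\sum_{n=0}^{N_j-1}\big(|g|^2+|\partial_j^hg|^2\big)(X+nz_j).$$
Use this successively for $j=0,\dots,d$, starting from $g=\nabla w$, and average over $X\in Y$. The cells $Y+\sum_jn_jz_j$ with $0\le n_j<N_j$ tile a box $K$, so
$$[\nabla w]_Y^2\le5^{d+1}\sum_{J\subset\{0,\dots,d\}}\Big[\nabla\Big(\prod_{j\in J}\partial_j^h\Big)w\Big]_K^2 .$$
The sides of $K$ have lengths in $[1,2]$, so $|K|\ge1$ and $K\subset Q_{2d}$. Since $L=2d+2(d+1)$, at most $d+1$ applications of Lemma 1 bound each term by $C\|\nabla w\|^2_{Q_L}$. ∎

### Step 3. The case $F=0$

We claim that
$$\mathcal Pw=0\text{ in }Q_R,\quad\delta\le r\le R\quad\Longrightarrow\quad[\nabla w]_{Q_r}\le C[\nabla w]_{Q_R}.\tag{2}$$
Rescale so that $R=L$. If $r\ge1/3$, the claim follows by comparing volumes.

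Let $r<1/3$. Multiples of periods are periods, and $\delta\le r$. So we can choose periods $h_0\in[r^2,2r^2]$ and $h_1,\dots,h_d\in[2r,3r]$, all at most $1$. Then $Q_r\subset Y$ and $|Y|\le C|Q_r|$, and Lemma 2 gives (2).

### Step 4. The source term

Let $r_j=2^{-j}R$, and let $n$ be the largest integer with $r_n\ge r$. For $0\le j\le n$, solve $\mathcal Pv_j=F$ in $Q_{r_j}$ with zero data on the parabolic boundary. The energy and Poincaré inequalities give
$$[\nabla v_j]_{Q_{r_j}}\le Cr_j[F]_{Q_{r_j}}.$$
On $Q_r$ we have
$$u=(u-v_0)+\sum_{j=1}^n(v_{j-1}-v_j)+v_n .$$
Here $\mathcal P(u-v_0)=0$ in $Q_R$ and $\mathcal P(v_{j-1}-v_j)=0$ in $Q_{r_j}$. Apply (2) to each of these terms, and use $r_n<2r$ for the last one. This gives
$$[\nabla u]_{Q_r}\le C[\nabla u]_{Q_R}+C\sum_{j=0}^nr_j[F]_{Q_{r_j}}.\tag{3}$$
By Hölder's inequality, $r_j[F]_{Q_{r_j}}\le2^{-j(1-(d+2)/p)}R[F]_{Q_R,p}$. These bounds are summable because $p>d+2$. **This proves Theorem 1.** ∎

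**Two refinements.** First, (3) holds for every $F\in L^2$. Second, if $F=0$ and $R\ge L\delta$, Lemma 2 bounds the mean of $|\nabla u|^2$ on a single cell $(-\varepsilon/2,\varepsilon/2)^d\times(-\varepsilon^k,0)$ by $C[\nabla u]_{Q_R}^2$. For $k\ne2$ this is finer than Theorem 1, since the cell fills a vanishing fraction of $Q_\delta$ as $\varepsilon\to0$.

## 3. The companion theorems and a flux lemma

### Statements

For a domain $\Omega$ and $x_0\in\partial\Omega$, let
$$D_r=Q_r\cap(\Omega\times\mathbb R),\qquad\Delta_r=Q_r\cap(\partial\Omega\times\mathbb R).$$
Let $|\cdot|_\alpha$ be the Hölder seminorm for the distance $|x-y|+|t-s|^{1/2}$. As in [GS20], set
$$\|f\|_{C^{1+\alpha}(\Delta_r)}=\sup|f|+r\sup|\nabla_{\tan}f|+r^{1+\alpha}\Big(|\nabla_{\tan}f|_\alpha+\sup\frac{|f(x,t)-f(x,s)|}{|t-s|^{(1+\alpha)/2}}\Big).$$

**Theorem 2** ([GS20, Theorem 1.2]). *Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$, and let $p>d+2$. Suppose $\mathcal Pu=F$ in $D_R$ and $u=f$ on $\Delta_R$. Then for $\delta\le r<R\le1$,*
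$$[\nabla u]_{D_r}\le CM,\qquad M:=[\nabla u]_{D_R}+R^{-1}\|f\|_{C^{1+\alpha}(\Delta_R)}+R[F]_{D_R,p},$$
*where $C=C(d,m,\mu,p,\alpha,\Omega)$.*

Let $\Omega_T=\Omega\times(0,T)$ and $\|\varphi\|_W=\|\varphi\|_{L^2(0,T;H^2(\Omega))}+\|\partial_t\varphi\|_{\Omega_T}$. Let $A_0$ be the homogenized matrix, whose definition is recalled in Section 5.

**Theorem 3** ([GS20, Theorem 1.3]). *Let $\Omega$ be a bounded $C^{1,1}$ domain, $0<T<\infty$ and $0<\varepsilon<1$. Assume $\partial_sA\in L^\infty$ if $k<2$, and $\nabla_y^2A\in L^\infty$ if $k>2$. Suppose*
$$\mathcal Pu=F=\partial_tu_0-\operatorname{div}(A_0\nabla u_0)\quad\text{in }\Omega_T,$$
*and $u=u_0$ on the parabolic boundary. Put $\kappa=\varepsilon^{|k-2|}$ if $k\ne2$, and $\kappa=0$ if $k=2$. Then*
$$\|u-u_0\|_{\Omega_T}\le C(\delta+\kappa)\|u_0\|_W,\qquad C=C(d,m,A,\Omega,T).$$

Taking the largest of $\varepsilon$, $\varepsilon^{k/2}$ and $\kappa$ gives the four cases listed in [GS20].

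### The effective matrix

Let $a^*$ be the transpose of $a$, and let $\mathcal P^*=-\partial_t-\operatorname{div}(a^*\nabla)$. Write $\langle\cdot\rangle$ for the mean over a period cell. For $e\in\mathbb R^{m\times d}$, let $\chi_e$ and $\chi_e^*$ be the periodic, mean-zero solutions of the usual cell problems [BLP]:
$$\partial_t\chi_e=\operatorname{div}\big(a(e+\nabla\chi_e)\big),\qquad-\partial_t\chi_e^*=\operatorname{div}\big(a^*(e+\nabla\chi_e^*)\big).$$
The energy identity bounds $\langle|\nabla\chi_e|^2\rangle$ and $\langle|\nabla\chi^*_e|^2\rangle$ by $C|e|^2$. The spatial mean of $\chi_e^*$ is constant in time, hence zero, so $\langle|\chi_e^*|^2\rangle\le C\delta^2|e|^2$.

Define
$$\hat ae=\langle a(e+\nabla\chi_e)\rangle,\qquad\hat{\mathcal P}=\partial_t-\operatorname{div}(\hat a\nabla).$$
The matrix $\hat a$ is unchanged by parabolic scaling. It satisfies $|\hat a|\le C$ and
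$$\hat ae\cdot e=\langle a(e+\nabla\chi_e)\cdot(e+\nabla\chi_e)\rangle\ge\mu|e|^2.$$
Testing the equations for $\chi_{e'}$ and $\chi_e^*$ against each other gives $\langle a\nabla\chi_{e'}\cdot e\rangle=\langle ae'\cdot\nabla\chi_e^*\rangle$. Hence
$$\hat a^*e=\langle a^*(e+\nabla\chi_e^*)\rangle.\tag{4}$$

### The flux lemma

Taking multiples, choose space periods in $[\delta/2,\delta]$ and a time period in $[\delta^2/2,\delta^2]$. Tile $\mathbb R^{d+1}$ by the corresponding open boxes $Y$, called *blocks*. Let $nY$ be the concentric box with sides $n$ times as long.

Let $U$ be a bounded open cylinder, and extend all integrands by zero outside $U$. For a matrix field $\Psi\in L^2(U)$, put
$$o_Y(\Psi)=\begin{cases}\inf_{c\in\mathbb R^{m\times d}}\|\Psi-c\|_{5Y}&\text{if }5Y\subset U,\\ \|\Psi\|_{5Y}&\text{otherwise.}\end{cases}$$

**Lemma 3.** *If $\mathcal Pu=F$ in $U$ and $F\in L^2(U)$, then with $C=C(d,m,\mu)$,*
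$$\Big|\int_U(a-\hat a)\nabla u\cdot\Psi\Big|\le C\sum_Y\Big(\|\nabla u\|_Y\,o_Y(\Psi)+\delta\|F\|_Y\|\Psi\|_{5Y}\Big).$$
*The same holds with $\mathcal P^*$ and $a^*-\hat a^*$ in place of $\mathcal P$ and $a-\hat a$.*

The proof combines Tartar's oscillating test functions with the space-time flux potential of [GS17]. Controlling homogenization errors through weak norms of fluxes is a familiar principle; see [AKM, ABM].

*Proof.* The second statement follows from the first by (4) and time reversal. Rescale so that $\delta=1$; all sides of a block then lie in $[1/2,1]$. Write $\partial_0=\partial_t$, let $\partial$ be the space-time gradient, and set $g=(a-\hat a)\nabla u$.

*Smooth test fields.* Fix $|e|=1$ and let $\chi=\chi_e^*$. Let $b_0=\chi$, and let $b_1,\dots,b_d$ be the columns of $a^*(e+\nabla\chi)-\hat a^*e$. These functions are periodic with mean zero, and $\sum_{i=0}^d\partial_ib_i=0$. Using the periodic Laplacian in all $d+1$ variables, set
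$$\sigma_{ij}=\Delta^{-1}(\partial_jb_i-\partial_ib_j),\qquad0\le i,j\le d.$$
Then $\sigma_{ij}=-\sigma_{ji}$, $\ \sum_j\partial_j\sigma_{ij}=b_i$ and $\|\sigma\|_{H^1(Y)}\le C$.

Let $\zeta\in C_c^\infty(U)$ be scalar. Test $\mathcal Pu=F$ with $\zeta\chi$, test $\sum_i\partial_ib_i=0$ with $\zeta u$, and add. The time derivatives combine to $-\int u\cdot\chi\,\partial_t\zeta$, and the terms $\zeta\,a\nabla u\cdot\nabla\chi$ cancel. What remains is
$$\int\zeta\,g\cdot e=\int a\nabla u\cdot(\chi\otimes\nabla\zeta)-\int\zeta F\cdot\chi-\int u\cdot\sum_{i=0}^db_i\partial_i\zeta .$$
Put $V_j=\sum_i\sigma_{ij}\partial_i\zeta$. By antisymmetry, $\sum_ib_i\partial_i\zeta=\sum_j\partial_jV_j$. Using the equation for $j=0$ and integrating by parts for $j\ge1$, we get
$$\int u\cdot\sum_{j=0}^d\partial_jV_j=\int\Big(a\nabla u\cdot\nabla V_0-F\cdot V_0-\sum_{j=1}^d\partial_ju\cdot V_j\Big).$$
Now let $\Phi\in C_c^\infty(U)$ be a matrix field. Take $\zeta=\Phi\cdot e$, apply Cauchy–Schwarz on each block, and sum over an orthonormal basis of matrices $e$:
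$$\Big|\int g\cdot\Phi\Big|\le C\sum_Y\Big(\|\nabla u\|_Y\|\partial\Phi\|_{C^1(Y)}+\|F\|_Y\|\Phi\|_{C^1(Y)}\Big).\tag{5}$$

*General test fields.* Take a partition of unity $\theta_Y\in C_c^\infty(3Y)$ consisting of translates of one function. Let $\Psi_Y$ be the mean of $\Psi$ on $Y$, and set
$$\Phi=\sum_{3Y\subset U}\theta_Y\Psi_Y.$$
On a block $Y$, only blocks $Y'\subset3Y$ contribute, so $\|\Phi\|_{C^2(Y)}\le C\|\Psi\|_{5Y}$. If $5Y\subset U$, all these blocks occur in the sum. In that case $\Phi-c=\sum_{Y'}\theta_{Y'}(\Psi_{Y'}-c)$ on $Y$ for every constant $c$. So for every block,
$$\|\Psi-\Phi\|_Y+\|\partial\Phi\|_{C^1(Y)}\le C\,o_Y(\Psi).$$
Apply (5) to $\Phi$, and Cauchy–Schwarz on each block to $\int g\cdot(\Psi-\Phi)$. ∎

## 4. Proof of Theorem 2

Fix $\beta=\frac12\min\{\alpha,1-(d+2)/p\}$. We use the classical boundary Schauder estimate for *constant* coefficients, which is also the input to [GS20, Lemma 6.3]; see [Li, Sc] for this theory. If $\hat{\mathcal P}v=F$ in $D_\rho$, $v=f$ on $\Delta_\rho$ and $\rho\le2$, then
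$$\sup_{D_{\rho/2}}|\nabla v|+\rho^\beta|\nabla v|_{\beta;D_{\rho/2}}\le C\big([\nabla v]_{D_\rho}+\rho^{-1}\|f\|_{C^{1+\alpha}(\Delta_\rho)}+\rho[F]_{D_\rho,p}\big).\tag{6}$$

Let $r_j=2^{-j}R$, and consider indices with $r_j\ge\delta$. Put $U_j=D_{r_j}$ and $E_j=M+[\nabla u]_{U_j}$. Solve
$$\hat{\mathcal P}w_j=\operatorname{div}\big(\mathbf 1_{U_j}(a-\hat a)\nabla u\big)\quad\text{in }\Omega\times(-r_j^2,0)$$
with zero data on the parabolic boundary.

**Step 1. The functions $w_j$ are small.** We claim that, with $\gamma=2\beta/(d+4)$,
$$\omega_j:=r_j^{-1}[w_j]_{U_j}\le C(\delta/r_j)^\gamma E_j.\tag{7}$$
Hölder's inequality gives $r_j[F]_{U_j}\le CM$. Rescale so that $r_j=1$, and drop the index $j$. Then $\delta\le1$ and $\|\nabla u\|_U+\|F\|_U\le CE$.

Let $\psi=\mathbf 1_Uw/|w|$, with $\psi=0$ where $w=0$. Solve $\hat{\mathcal P}^*\varphi=\psi$ in $\Omega\times(-1,0)$ with zero lateral and final data, and extend $\varphi,\psi$ by zero to $t>0$. The energy inequality gives $\|\nabla\varphi\|_{L^2}\le C$. Applying (6) to $\hat a^*$, with time reversed, on $(B(0,2)\cap\Omega)\times(-1,3)$ gives
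$$\sup_U|\nabla\varphi|+|\nabla\varphi|_{\beta;U}\le C.$$
The boxes $5Y$ not contained in $U$ cover a part of $U$ of measure at most $C\delta$. Hence
$$\sum_Yo_Y(\mathbf 1_U\nabla\varphi)^2\le C(\delta^{2\beta}+\delta)\le C\delta^{2\beta}.$$
By Lemma 3,
$$\int_U|w|=-\int_U(a-\hat a)\nabla u\cdot\nabla\varphi\le C\delta^\beta E.$$
The energy inequality and the embedding $L^\infty_tL^2_x\cap L^2_tH^1_{0}\subset L^{2+4/d}$ give $\|w\|_{L^{2+4/d}}\le CE$. Interpolating between $L^1$ and $L^{2+4/d}$ proves (7).

**Step 2. Telescoping.** The function $v_j=u-w_j$ solves $\hat{\mathcal P}v_j=F$ in $U_j$, with $v_j=f$ on $\Delta_{r_j}$. By (6) and the energy bound for $w_0$, we have $|\nabla v_0|\le CM$ on $U_1$.

For $j\ge1$, the difference $v_j-v_{j-1}=w_{j-1}-w_j$ is annihilated by $\hat{\mathcal P}$ in $U_j$ and vanishes on $\Delta_{r_j}$. By Caccioppoli's inequality and (6), its gradient is at most $C(\omega_{j-1}+\omega_j)$ on $U_{j+2}$. Summing,
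$$\sup_{U_{n+2}}|\nabla v_n|\le CM+C\sum_{j\le n}\omega_j .$$
Also $\mathcal Pw_n=\operatorname{div}((a-\hat a)\nabla v_n)$ in $U_n$. So Caccioppoli's inequality gives
$$[\nabla w_n]_{U_{n+3}}\le C\omega_n+C\sup_{U_{n+2}}|\nabla v_n|.$$
Thus $E_{n+3}\le CM+C\sum_{j\le n}\omega_j$. Since $E_0,E_1,E_2\le CM$, estimate (7) yields
$$E_n\le CM+C\sum_{j<n}(\delta/r_j)^\gamma E_j\qquad\text{whenever }r_n\ge\delta.$$
By induction, $E_n\le CM\prod_{j<n}\big(1+C(\delta/r_j)^\gamma\big)$. The product is bounded because $\delta/r_j\le2^{j-n}$. Choosing $n$ with $r_{n+1}<r\le r_n$ finishes the proof. ∎

## 5. Proof of Theorem 3

**Step 1. Replacing $A_0$ by $\hat a$.** We first show that $|\hat a-A_0|\le C\kappa$. For $k=2$, $A_0=\hat a$ by definition.

For $k\ne2$, the definition [BLP] is $A_0e=\int_{\mathbb T^{d+1}}A(e+\nabla\xi)$. Here $\xi$ is periodic, has zero spatial mean, and is determined as follows:

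- for $k<2$, $\xi(\cdot,s)$ solves $\operatorname{div}\big(A(\cdot,s)(e+\nabla\xi)\big)=0$ for each $s$;
- for $k>2$, $\xi=\xi(y)$ solves $\operatorname{div}\big(\bar A(e+\nabla\xi)\big)=0$, where $\bar A=\int_0^1A\,ds$.

Let $|e|=1$ and write $\chi_e=\varepsilon\chi(x/\varepsilon,t/\varepsilon^k)$. On $\mathbb T^{d+1}$,
$$\mathcal M\chi=\operatorname{div}(Ae),\qquad\mathcal M=\varepsilon^{2-k}\partial_s-\operatorname{div}(A\nabla).$$
It suffices to prove $\|\nabla(\chi-\xi)\|_{L^2}\le C\kappa$. By periodicity, the term with $\partial_s$ drops out of every energy identity for $\mathcal M$.

If $k<2$, differentiating the equation for $\xi$ in $s$ gives $\|\partial_s\xi\|_{L^2}\le C$. Since $\mathcal M(\chi-\xi)=-\kappa\,\partial_s\xi$, the energy and Poincaré inequalities give the claim.

If $k>2$, differentiating twice in $y$ gives $\|\xi\|_{H^3}\le C$. Set
$$q(y,s)=\int_0^s\operatorname{div}\big(A(y,s')(e+\nabla\xi)\big)\,ds'.$$
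This is periodic by the equation for $\xi$, and $\|\nabla q\|_{L^2}\le C$. Since $\mathcal M(\chi-\xi-\kappa q)=\kappa\operatorname{div}(A\nabla q)$, the energy inequality again gives the claim.

From now on, unmarked norms are over $\Omega_T$. We use the classical constant-coefficient estimate in $C^{1,1}$ domains: the solution of $\hat{\mathcal P}z=G$ with zero parabolic boundary data satisfies
$$\|z\|_W\le C\|G\|.\tag{8}$$
Let $\bar u$ solve $\hat{\mathcal P}\bar u=F$ with the same data as $u_0$. Then $\hat{\mathcal P}(\bar u-u_0)=\operatorname{div}((\hat a-A_0)\nabla u_0)$, so (8) gives $\|\bar u-u_0\|_W\le C\kappa\|u_0\|_W$.

Put $w=u-\bar u$ and $N=\|\bar u\|_W\le C\|u_0\|_W$. It remains to prove $\|w\|\le C\delta N$. The function $w$ has zero parabolic boundary data, and
$$\mathcal Pw=\operatorname{div}((a-\hat a)\nabla\bar u),\qquad\hat{\mathcal P}w=\operatorname{div}((a-\hat a)\nabla u).\tag{9}$$
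In particular $\|\nabla u\|\le CN$. Also $\|F\|\le CN$. As in [Su, GS17] we argue by duality, here once for each equation in (9).

**Step 2. Lemma 3 with a boundary layer.** Let
$$S_\rho=\big\{(x,t)\in\Omega_T:\ \min\big(\operatorname{dist}(x,\partial\Omega),\sqrt t,\sqrt{T-t}\,\big)<\rho\big\}.$$
For $\varphi\in W$ and $v\in L^2_tH^1_0\cap L^\infty_tL^2_x$,
$$\|\nabla\varphi\|_{S_\rho}\le C\rho^{1/2}\|\varphi\|_W,\qquad\|v\|_{S_\rho}\le C\rho\big(\|\nabla v\|+\sup_t\|v(t)\|_\Omega\big).\tag{10}$$
On the lateral layer these are the trace and Poincaré inequalities. On the two time layers they follow by integrating in $t$, using the embedding $W\subset C([0,T];H^1(\Omega))$ for the first.

If $5Y\subset\Omega_T$, then
$$o_Y(\nabla\varphi)\le C\delta\big(\|\nabla^2\varphi\|_{5Y}+\|\partial_t\varphi\|_{5Y}\big).\tag{11}$$
To see this, rescale to $\delta=1$. Let $c(t)=\int\vartheta\nabla\varphi\,dx$, where $\vartheta$ is a smooth bump of integral $1$ supported in the spatial section of $5Y$. Poincaré's inequality bounds $\|\nabla\varphi-c\|_{5Y}$ by $C\|\nabla^2\varphi\|_{5Y}$. Since $c'=-\int\partial_t\varphi\otimes\nabla\vartheta\,dx$, the oscillation of $c$ is at most $C\|\partial_t\varphi\|_{5Y}$.

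Fix $\rho=5d\delta$. If $5Y\not\subset\Omega_T$, then $5Y\cap\Omega_T\subset S_\rho$. So when $\mathcal Pv=G$ in $\Omega_T$, Lemma 3 with (10) and (11) gives
$$\Big|\int_{\Omega_T}(a-\hat a)\nabla v\cdot\nabla\varphi\Big|\le C\big(\delta\|\nabla v\|+\delta^{1/2}\|\nabla v\|_{S_\rho}+\delta\|G\|\big)\|\varphi\|_W.\tag{12}$$
If $G$ vanishes outside $S_{2\rho}$, the source term in Lemma 3 involves $\nabla\varphi$ only on $S_{3\rho}$. Then $\delta\|G\|$ in (12) improves to $\delta^{3/2}\|G\|$. The same statements hold for $\mathcal P^*$ and $a^*-\hat a^*$.

**Step 3. The energy of $u$ in the layer.** Let $G=\mathbf 1_{S_{2\rho}}w$, and solve $\mathcal P^*v=G$ with zero lateral and final data. The energy inequality reads
$$\|\nabla v\|^2+\sup_t\|v(t)\|_\Omega^2\le C\|G\|\,\|v\|_{S_{2\rho}},$$
so (10) gives $\|\nabla v\|\le C\delta\|G\|$. By the first equation in (9), the improved form of (12), and $\delta\le2$,
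$$\|G\|^2=\int w\cdot G=-\int(a^*-\hat a^*)\nabla v\cdot\nabla\bar u\le C\delta^{3/2}\|G\|N.$$
Thus $\|w\|_{S_{2\rho}}\le C\delta^{3/2}N$.

Take a cutoff $0\le\eta\le1$ equal to $1$ on $S_\rho$ and to $0$ on $\Omega_T\setminus S_{2\rho}$, with $|\nabla\eta|^2+|\partial_t\eta|\le C\delta^{-2}$. Testing the first equation in (9) with $\eta^2w$ gives
$$\|\nabla w\|_{S_\rho}\le C\delta^{-1}\|w\|_{S_{2\rho}}+C\|\nabla\bar u\|_{S_{2\rho}}\le C\delta^{1/2}N.$$
Together with (10), this shows $\|\nabla u\|_{S_\rho}\le C\delta^{1/2}N$.

**Step 4. Conclusion.** Solve $\hat{\mathcal P}^*\varphi=w$ with zero lateral and final data. By (8) for the adjoint, $\|\varphi\|_W\le C\|w\|$. The second equation in (9), estimate (12) and Step 3 give
$$\|w\|^2=-\int(a-\hat a)\nabla u\cdot\nabla\varphi\le C\delta N\|w\|.$$
Hence $\|w\|\le C\delta N$. ∎
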